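\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
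\DeclareMathOperator{\ch}{ch}

\title[A short proof of Brill-Noether for del Pezzo surfaces]{A short proof of the Brill-Noether theorem for sheaves on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levine and Zhang determined the Chern characters on a del Pezzo surface of degree at least $4$ whose general prioritary sheaf has cohomology in at most one degree. We give a short proof of their theorem. We choose the plane model in which the total slope has least degree, and round the slope to a direct sum of line bundles by an explicit formula. The summands satisfy Segre's elementary bound for fat points, so they have no higher cohomology. The same proof covers cubic surfaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $X$ be a del Pezzo surface, and let $\bv$ be a Chern character of positive rank on $X$. The first question of higher rank Brill-Noether theory is whether the cohomology of a general sheaf of character $\bv$ is concentrated in a single degree. Levine and Zhang answered it for surfaces of degree at least $4$ in the main theorem of \cite{LZ}. The purpose of this paper is to give a simpler proof of that theorem.

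\subsection{Higher rank Brill-Noether theory}
Write $X_m$ for a del Pezzo surface which is the blowup of $\PP^2$ at $m$ points, $L$ for the pullback of a line, $E_1,\ldots,E_m$ for the exceptional curves, and $W_m$ for the Weyl group. The total slope of $\bv$ is $\nu(\bv)=c_1(\bv)/r(\bv)$. As in \cite{LZ}, we denote by $\cP_{L^W}(\bv)$ the stack of torsion-free sheaves $\cE$ of character $\bv$ with
\[
\Ext^2(\cE,\cE(-\sigma(L)))=0\quad\text{for all }\sigma\in W_m.
\]
It is irreducible when nonempty. For $m\leq 5$ it contains the slope semistable sheaves for every polarization.

\begin{mydef}
A sheaf is \textit{non-special} if at most one of its cohomology groups is nonzero. The character $\bv$ is \textit{non-special} if some sheaf in $\cP_{L^W}(\bv)$ is. On $\PP^1\times\PP^1$ we make the same definition, with the two rulings in place of the classes $\sigma(L)$.
\end{mydef}

The non-special characters were found by G\"ottsche and Hirschowitz for $\PP^2$ (\cite{GH}) and by Coskun and Huizenga for Hirzebruch surfaces (\cite{CH20}). On del Pezzo surfaces of degree at least $4$, the case where $c_1(\bv)$ is nef and $\chi(\bv)=0$ was settled in \cite{CH18}. Later results on other blowups of the plane are in \cite{Zhao}. For $m\leq5$, the following is the theorem of Levine and Zhang.

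\begin{theorem}[Brill-Noether, Theorem \ref{main}]
\label{intro theorem}
Let $m\leq 6$, and let $\bv$ be a Chern character on $X_m$ of total slope $\nu$, with $\nu.L\geq-2$ and $\cP_{L^W}(\bv)\neq\emptyset$.
\begin{enumerate}
\item[(1)] If $\nu.C\geq-1$ for every $(-1)$-curve $C$, then $\bv$ is non-special.
\item[(2)] If $\nu.\sigma(L)\leq-1$ or $\nu.\sigma(L-E_i)\leq-1$ for some $\sigma\in W_m$ and some $i$, then $\bv$ is non-special.
\item[(3)] Suppose the hypothesis of \textup{(2)} fails and $\nu.C<-1$ for a $(-1)$-curve $C$. Let $\pi$ be the contraction of $C$, let $\cE\in\cP_{L^W}(\bv)$ be general, and put $\pi_*\bv=\ch(\pi_*\cE)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\bv$ is non-special;
\item[(b)] the sheaf $\pi_*\cE$ is non-special and $\chi(\pi_*\cE)\leq0$;
\item[(c)] the character $\pi_*\bv$ is non-special and $\chi(\pi_*\bv)\leq0$.
\end{enumerate}
\end{enumerate}
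\end{theorem}

Conditions (b) and (c) are the two forms in which part (3) appears in \cite[Theorems 1.2 and 6.1]{LZ}. That paper also proves a separate theorem on the existence of stable sheaves, which we do not discuss.

\subsection{The method}
The difficulty lies in part (1). We keep the strategy of \cite{CH18,CH20,LZ}: find a direct sum of line bundles which has the right rank and slope, no higher cohomology, and large enough Euler characteristic, and then apply elementary modifications.

In \cite{LZ} the direct sum is built in a fixed basis of $\Pic(X_m)$ by a sorting algorithm. A case analysis compares its summands on all $(-1)$-curves and on pairs of such curves, and Castelnuovo's theorem then gives the vanishing when $\nu$ is nef. The other slopes are reached by contracting curves and invoking the Brill-Noether theorems for $\PP^2$ and for Hirzebruch surfaces.

Our observation is that these steps are unnecessary if the basis is adapted to $\nu$. Choose the map to $\PP^2$ for which $\nu=aL-\sum b_iE_i$ has least degree $a$. Then the three largest $b_i$ add up to at most $a$. If we round the \textit{partial sums} of the $b_i$, every summand inherits this inequality. It follows in a few lines that the summands satisfy Segre's bound, which is proved by removing one line at a time. The argument treats nef and non-nef slopes together and uses no earlier Brill-Noether theorem. It also works on $X_6$, where the estimate of \cite[Lemma 5.6]{LZ} fails. The only results on moduli of sheaves that we quote are the two standard facts in Theorem \ref{Walter}, both of which are used in \cite{LZ} as well.

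The separate ingredients are known. Lowering the degree by quadratic transformations is classical. Direct sums with rounded coefficients, and the use of the Weyl group in constructing direct sums, occur in \cite[Sections 4 and 5]{CH18}. Rounding partial sums with a common offset is the device known as systematic sampling (\cite{Madow}). Proposition \ref{Bogomolov} is a form of \cite[Proposition 4.9]{LZ} with a shorter proof. In part (3) we use the Leray spectral sequence as in \cite{LZ}, but a gluing argument replaces the description of the stack as a Grassmannian bundle.

\subsection{Outline}
Section \ref{prelims} fixes notation. Section \ref{del Pezzo} recalls the geometry of del Pezzo surfaces and proves Segre's bound. Section \ref{prioritary} explains what can be read off from the restriction of a sheaf to a moving rational curve. The direct sums are constructed in Section \ref{sums}. In Section \ref{BN} we prove the theorem and apply it to semistable sheaves.

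\section{Preliminaries}
\label{prelims}

\subsection*{Conventions}
We work over $\CC$. The letter $X$ denotes $\PP^1\times\PP^1$ or a surface $X_m$ with $0\leq m\leq6$, and $K$ is its canonical class. Sheaves are coherent. A property holds for a \textit{general} sheaf in an irreducible stack if it holds on a dense open substack. By semicontinuity, being non-special is an open condition.

\subsection{Numerical invariants}
By Riemann-Roch, a Chern character is determined by $r$, $c_1$ and $\chi$. If $\cE$ and $\cV$ have the same rank and first Chern class, then
\begin{equation}
\label{twist}
\chi(\cV(D))-\chi(\cE(D))=\ch_2(\cV)-\ch_2(\cE)
\end{equation}
for every divisor $D$. On $X_m$ we have
\begin{equation}
\label{RR}
\chi\Big(\cO\big(dL-\textstyle\sum_i d_iE_i\big)\Big)=\displaystyle\frac{(d+1)(d+2)}{2}-\sum_i\frac{d_i(d_i+1)}{2}.
\end{equation}
We call $d$ the \textit{degree} of this divisor and the $d_i$ its \textit{multiplicities}.

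\section{del Pezzo surfaces}
\label{del Pezzo}

We use the following classical facts.

\begin{prop}[{\cite[Chapter IV]{Manin}, \cite[Section 8.2]{Dolgachev}}]
\label{classical}
Let $m\leq6$.
\begin{enumerate}
\item[(i)] Every birational morphism $X_m\to\PP^2$ is the blowup of $m$ distinct points, no three of them collinear. The resulting ordered bases of $\Pic(X_m)$ are exactly the translates of $(L,E_1,\ldots,E_m)$ under the finite group $W_m$.
\item[(ii)] For distinct $i,j,k$, the class $2L-E_i-E_j-E_k$ is a translate of $L$.
\item[(iii)] Up to permuting the indices, the $(-1)$-curves are $E_1$, $L-E_1-E_2$ and $2L-E_1-\cdots-E_5$.
\qed
\end{enumerate}
\end{prop}

\begin{mydef}
On $X_m$, a \textit{line class} is a class $\sigma(L)$ and a \textit{fiber class} is a class $\sigma(L-E_i)$, where $\sigma\in W_m$. On $\PP^1\times\PP^1$, the fiber classes are the two rulings. A \textit{test class} is a line class or a fiber class.
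\end{mydef}

If $A$ is a test class, then $|A|$ is base point free, its general member is a smooth rational curve, and $K.A=-2-A^2$. If $\pi:X_m\to Y$ contracts a $(-1)$-curve, then test classes on $Y$ pull back to test classes on $X_m$. This follows from (i) unless $Y=\PP^1\times\PP^1$, in which case the rulings pull back to $L-E_1$ and $L-E_2$.

The next lemma is the only vanishing statement for line bundles that we need. It is due to Segre (\cite{Segre}, see also \cite{CTV}), and we include the standard proof by residuation.

\begin{lemma}[Segre's bound]
\label{Segre bound}
Let $D=dL-\sum d_iE_i$ be a divisor on $X_m$ with all $d_i\geq0$, and set $d_i=0$ for $i>m$. Suppose that
\begin{enumerate}
\item[(a)] $\sum d_i\leq d+1$, or
\item[(b)] $\sum d_i\leq 2d+1$ and $d_i+d_j\leq d+1$ for all $i\neq j$.
\end{enumerate}
Then $\cO(D)$ has no higher cohomology.
\end{lemma}

\begin{proof}
We induct on $d\geq-1$. If $d=-1$, then $D=-L$, which has no cohomology. Let $d\geq0$ and order the indices so that $d_1\geq d_2\geq\cdots$. Let $n$ be the number of positive $d_i$ and put $k=\min(n,2)$. Since no three of the points are collinear, there is a smooth rational curve $R$ of class $L-E_1-\cdots-E_k$. We have $D.R\geq-1$. By the sequence
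\[
0\to\cO(D-R)\to\cO(D)\to\cO_{\PP^1}(D.R)\to0,
\]
it suffices to check that $D-R$ satisfies (a) or (b).

If $n\leq2$, then $D$ satisfies (a), and hence so does $D-R$. If $n\geq3$, note that $D$ satisfies (b), since (a) implies (b) for $d\geq0$. Subtracting $R$ lowers $d$ by $1$ and $\sum d_i$ by $2$, and it lowers $d_i+d_j$ whenever $\{i,j\}$ meets $\{1,2\}$. For any other pair, $2(d_i+d_j)\leq d_1+d_2+d_i+d_j\leq2d+1$, so $d_i+d_j\leq d$. Thus $D-R$ satisfies (b).
\end{proof}

\section{Prioritary sheaves}
\label{prioritary}

\subsection{Walter's theorem}
A torsion-free sheaf $\cE$ is \textit{$D$-prioritary} if the group
\[
\Ext^2(\cE,\cE(-D))\cong\Hom(\cE,\cE(K+D))^*
\]
vanishes. Such sheaves form an open substack $\cP_D(\bv)$ of the stack of sheaves of character $\bv$. The right-hand side shows that
\begin{equation}
\label{inclusion}
\cP_D(\bv)\subset\cP_{D'}(\bv)\quad\text{if $D-D'$ is effective.}
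\end{equation}

\begin{mydef}
A torsion-free sheaf $\cE$ is \textit{balanced} on a smooth rational curve $R$ if it is locally free along $R$ and $\cE|_R$ is a direct sum of line bundles of degrees $\fl{\nu(\cE).R}$ and $\ce{\nu(\cE).R}$. It is balanced on a test class $A$ if it is balanced on some smooth member of $|A|$, and hence, by openness, on a general member.
\end{mydef}

\begin{theorem}[{\cite[Proposition 2, Lemmas 3 and 4]{Walter}, and \cite{HL} for $\PP^2$}]
\label{Walter}
Let $\bv$ have positive rank.
\begin{enumerate}
\item[(a)] If $A$ is a fiber class on $X$, or the class of a line on $\PP^2$, then $\cP_A(\bv)$ is irreducible or empty.
\item[(b)] If $R\subset X$ is a smooth rational curve, then the sheaves balanced on $R$ form a dense open substack of $\cP_R(\bv)$.
\qed
\end{enumerate}
\end{theorem}

Walter assumes that the rank is at least $2$, as do Levine and Zhang. In rank $1$ both statements follow from the irreducibility of the Hilbert scheme of points (\cite{Fogarty}).

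\subsection{Balanced sheaves}

\begin{lemma}
\label{balanced}
Let $\cE$ be balanced on a test class $A$.
\begin{enumerate}
\item[(a)] The sheaf $\cE$ is $A$-prioritary.
\item[(b)] If $\nu(\cE).A\leq-1$, then $H^0(\cE)=0$.
\item[(c)] If $\nu(\cE).A\geq-1-A^2$, then $H^2(\cE)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Serre duality, we must show that every map $\cE\to\cE(K+A)$, $\cO\to\cE$, or $\cE\to\cO(K)$, respectively, is zero. Restrict the map to a general $R\in|A|$. Since $K.A=-2-A^2$, in each case every summand of the source has larger degree than every summand of the target, so the restriction is zero. These curves cover a dense subset of $X$ and the target is torsion-free, so the map is zero.
\end{proof}

Let $\cP(\bv)$ be the intersection of the stacks $\cP_A(\bv)$ over the finitely many test classes $A$. On $X_m$ it equals $\cP_{L^W}(\bv)$ by \eqref{inclusion}. It does not depend on a choice of map to $\PP^2$.

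\begin{corollary}
\label{general}
Suppose $\cP(\bv)\neq\emptyset$.
\begin{enumerate}
\item[(a)] The stack $\cP(\bv)$ is irreducible, and its general member $\cE$ is balanced on every test class and every $(-1)$-curve.
\item[(b)] If a sheaf $\cE'$ of character $\bv$ is balanced on some test class, then $h^i(\cE)\leq h^i(\cE')$ for all $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
For every test class $A$, the stack $\cP_A(\bv)$ is irreducible by Theorem \ref{Walter}(a) and \eqref{inclusion}, so $\cP(\bv)$ is open and dense in it. This gives irreducibility. It also gives (b), by Lemma \ref{balanced}(a) and semicontinuity.

By Proposition \ref{classical}(ii) and (iii), for each $(-1)$-curve $C$ there is a line class $A$ with $A-C$ effective. Thus $\cP(\bv)$ is open in $\cP_C(\bv)$ as well. The rest of (a) follows from Theorem \ref{Walter}(b).
\end{proof}

\section{Construction of direct sums}
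\label{sums}

\begin{construction}
\label{construction}
Let $r\geq1$, and let $\nu=aL-\sum b_iE_i$ be a class on $X_m$ with $r\nu$ integral. Put $s_0=0$ and $s_i=b_1+\cdots+b_i$. For $t\in\{0,\frac1r,\ldots,\frac{r-1}{r}\}$ define
\[
D_t=\fl{a+t}L-\sum_{i=1}^m\big(\fl{s_i+t}-\fl{s_{i-1}+t}\big)E_i,\qquad\text{and let}\qquad\cV=\bigoplus_t\cO(D_t).
\]
\end{construction}

Hermite's identity $\sum_t\fl{x+t}=\fl{rx}$ shows that $\cV$ has rank $r$ and total slope $\nu$. For all real $x$ and $y$ we have
\begin{equation}
\label{rounding}
\fl{x}\leq\fl{x+y}-\fl{y}\leq\ce{x}.
\end{equation}
Hence the degree of $D_t$ is $\fl a$ or $\ce a$, and its $i$th multiplicity is $\fl{b_i}$ or $\ce{b_i}$. In particular, $\cV$ is balanced on $L$.

\begin{prop}
\label{Bogomolov}
If a sheaf $\cE$ of rank $r$ and total slope $\nu$ is balanced on $L$, then $\chi(\cE)\leq\chi(\cV)$.
\end{prop}

\begin{proof}
Let $N=(\fl a+2)L-\sum(\fl{b_i}+1)E_i$. Each $D_t-N$ has degree $-2$ or $-1$ and multiplicities $-1$ or $0$, so $\chi(\cV(-N))=0$ by \eqref{RR}. Since $-2\leq(\nu-N).L<-1$, Lemma \ref{balanced} shows that $\cE(-N)$ has neither $H^0$ nor $H^2$. Thus $\chi(\cE(-N))\leq0$, and we conclude by \eqref{twist}.
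\end{proof}

So far the basis has been arbitrary. We now choose it to suit $\nu$.

\begin{prop}
\label{vanishing}
Let $m\leq6$, and suppose $\nu.R\geq-1$ whenever $R$ is a test class or a $(-1)$-curve. Among the bases of Proposition \ref{classical}\textup{(i)}, choose one for which $a=\nu.L$ is least and $b_1\geq\cdots\geq b_m$. Then the bundle $\cV$ constructed in this basis has no higher cohomology.
\end{prop}

\begin{proof}
Fix $t$ and write $D_t=dL-\sum d_iE_i$. Let $n$ be the number of positive $b_i$, and put $D=dL-\sum_{i\leq n}d_iE_i$. For $i\leq n$ we have $d_i\geq0$. For $i>n$ we have $-1\leq\nu.E_i=b_i\leq0$, so $d_i\in\{-1,0\}$. The sequence
\[
0\to\cO(D)\to\cO(D_t)\to\bigoplus_{i\,:\,d_i=-1}\cO_{E_i}(-1)\to0
\]
shows that $\cO(D)$ and $\cO(D_t)$ have the same cohomology. We check that Lemma \ref{Segre bound} applies to $D$.

Suppose $n\leq2$. Then $L-E_1-\cdots-E_n$ is a test class or a $(-1)$-curve, so $s_n\leq a+1$. Hence $d_1+\cdots+d_n=\fl{s_n+t}\leq d+1$, which is condition (a).

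Suppose $n\geq3$. Since $2L-E_1-E_2-E_3$ is a line class, the minimality of $a$ gives $2a-s_3\geq a$, that is, $s_3\leq a$. Since $n\leq6$ and the $b_i$ are nonincreasing, also $s_n-s_3\leq s_3\leq a$. Therefore
\begin{align*}
d_1+d_2+d_3&=\fl{s_3+t}\leq d,\\
d_4+\cdots+d_n&=\fl{s_n+t}-\fl{s_3+t}\leq\ce a\leq d+1,
\end{align*}
where the second line uses \eqref{rounding}. This gives all of condition (b) except for the pairs with $i\leq3<j\leq n$. For such a pair choose $k\in\{1,2,3\}\setminus\{i\}$. Then $d_j\leq\ce{b_j}\leq\fl{b_k}+1\leq d_k+1$, and so $d_i+d_j\leq d_i+d_k+1\leq d+1$.
\end{proof}

\begin{exmp}
The choice of basis matters. On $X_3$, take $r=2$ and $\nu=2L-\frac32(E_1+E_2+E_3)$. In the given basis, $D_{1/2}=2L-2E_1-E_2-2E_3$ has Euler characteristic $-1$, so $H^1(\cV)\neq0$. The degree is least for $L'=2L-E_1-E_2-E_3$. In the corresponding basis $\nu=-\frac12L'+E'$, where $E'=E_1'+E_2'+E_3'$, and the construction gives $\cO(-L'+E')\oplus\cO(E')$.
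\end{exmp}

\section{Brill-Noether}
\label{BN}

We restate Theorem \ref{intro theorem} in terms of test classes. In part (3), the character of $\pi_*\cE$ does not depend on the general sheaf $\cE$, by generic flatness and base change.

\begin{theorem}[Brill-Noether]
\label{main}
Let $m\leq6$, and let $\bv$ be a Chern character on $X_m$ of total slope $\nu$, with $\nu.L\geq-2$ and $\cP(\bv)\neq\emptyset$. Let $\cE\in\cP(\bv)$ be general.
\begin{enumerate}
\item[(1)] If $\nu.C\geq-1$ for every $(-1)$-curve $C$, then $\bv$ is non-special.
\item[(2)] If $\nu.A\leq-1$ for some test class $A$, then $\bv$ is non-special.
\item[(3)] Suppose $\nu.A>-1$ for every test class $A$, and let $\pi:X_m\to Y$ contract a $(-1)$-curve $C$ with $\nu.C<-1$. Put $\cG=\pi_*\cE$ and $\bw=\ch(\cG)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\bv$ is non-special;
\item[(b)] $\cG$ is non-special and $\chi(\cG)\leq0$;
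\item[(c)] $\bw$ is non-special and $\chi(\bw)\leq0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

By Corollary \ref{general}(a), the character $\bv$ is non-special exactly when $\cE$ is, and $\cE$ is balanced on all test classes and $(-1)$-curves. Since $\nu.L\geq-2$, Lemma \ref{balanced}(c) gives $H^2(\cE)=0$.

\begin{proof}[Proof of Theorem \ref{main} (2)]
By Lemma \ref{balanced}(b), we also have $H^0(\cE)=0$.
\end{proof}

\subsection{Elementary modifications}
The following lemma is standard (see \cite[Lemma 2.7]{CH20}).

\begin{lemma}
\label{modification}
Let $\cV$ be a nonzero torsion-free sheaf which is non-special and has $H^2(\cV)=0$. For each $k\geq0$, there is a non-special subsheaf $\cV'\subset\cV$ such that $\cV/\cV'$ has length $k$.
\end{lemma}

\begin{proof}
Choose a surjection $\cV\to\cO_x$ onto the skyscraper sheaf of a point. If $H^0(\cV)\neq0$, choose it to be nonzero on some global section, which is possible for general $x$. The kernel has $H^2=0$. If $H^0(\cV)=0$, the kernel has $H^0=0$. Otherwise $H^1(\cV)=0$ and $H^0(\cV)\to H^0(\cO_x)$ is onto, so the kernel has $H^1=0$. Repeat this step $k$ times.
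\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
By part (2), we may assume $\nu.A>-1$ for every test class $A$. Change the basis as in Proposition \ref{vanishing}, so that the bundle $\cV$ of rank $r(\bv)$ and total slope $\nu$ has no higher cohomology. Since $\cE$ is balanced on the new class $L$, Proposition \ref{Bogomolov} gives $k=\chi(\cV)-\chi(\bv)\geq0$. Lemma \ref{modification} now produces a non-special sheaf $\cV'$ of character $\bv$. It agrees with $\cV$ along a general member of $|L|$, so it is balanced on $L$. By Corollary \ref{general}(b), the sheaf $\cE$ is non-special.
\end{proof}

\subsection{The Leray spectral sequence}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Let $p=\pi(C)$. The sheaf $\cG$ is torsion-free and agrees with $\cE$ on $Y\setminus\{p\}=X_m\setminus C$. Hence it is balanced on every test class $A$ of $Y$, and $\nu(\cG).A=\nu.\pi^*A>-1$. By Lemma \ref{balanced}, we have $\cG\in\cP(\bw)$ and $H^2(\cG)=0$. For the same reason, a general $\cG'\in\cP(\bw)$ has $H^2(\cG')=0$. A sheaf with $H^2=0$ is non-special with $\chi\leq0$ exactly when it has no sections. Thus (b) says that $H^0(\cG)=0$, and (c) says that $H^0(\cG')=0$.

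Since $\cE$ is balanced on $C$ and $\nu.C<-1$, the summands of $\cE|_C$ all have negative degree, and at least one has degree at most $-2$. The sheaf $R^1\pi_*\cE$ is supported at $p$. It surjects onto $H^1(\cE|_C)\neq0$ because $R^2\pi_*=0$. The Leray spectral sequence gives an exact sequence
\[
H^1(\cE)\to H^0(R^1\pi_*\cE)\to H^2(\cG)=0,
\]
so $H^1(\cE)\neq0$. Thus (a) says that $H^0(\cE)=0$.

We have $h^0(\cE)=h^0(\cG)\geq h^0(\cG')$ by semicontinuity, so it remains to prove that $h^0(\cE)\leq h^0(\cG')$. First note that $\cG$ is locally free at $p$. Indeed, let $U$ be a neighborhood of $p$. A section of $\cE$ on $\pi^{-1}(U)\setminus C$ with a pole of order $j\geq1$ along $C$ would give a nonzero section of $\cE(jC)|_C$, whose summands have negative degree. So sections of $\cG$ extend across $p$. Hence $\cG$ is reflexive near $p$, and a reflexive sheaf on a smooth surface is locally free.

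By openness, $\cG'$ is also locally free at $p$. Choose a Zariski neighborhood $U$ of $p$ on which both sheaves are trivial, and fix an isomorphism $\cG|_U\cong\cG'|_U$. Use it to glue $\cE|_{\pi^{-1}(U)}$ to $\cG'|_{Y\setminus\{p\}}$ over $U\setminus\{p\}$. The result is a torsion-free sheaf $\cE'$ on $X_m$ with
\[
\pi_*\cE'\cong\cG',\qquad R^1\pi_*\cE'\cong R^1\pi_*\cE,\qquad\cE'|_C\cong\cE|_C.
\]
As $\ch(\cG')=\ch(\cG)$, the first two isomorphisms give $\chi(\cE')=\chi(\cE)$. The first and third show that $c_1(\cE')$ and $c_1(\cE)$ have the same pushforward and the same degree on $C$, so they are equal. Hence $\cE'$ has character $\bv$. If $A$ is a test class on $Y$, then $\cG'$ is balanced on $A$, so $\cE'$ is balanced on $\pi^*A$. Corollary \ref{general}(b) gives $h^0(\cE)\leq h^0(\cE')=h^0(\cG')$.
\end{proof}

The proof shows that in case (3) the general sheaves of characters $\bv$ and $\bw$ have the same number of sections. The cohomology of $\cE$ is therefore determined by induction on $m$.

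\subsection{Semistable sheaves}
Let $H$ be an ample divisor on $X_m$. A $\mu_H$-semistable sheaf $\cE$ is $A$-prioritary whenever $H.(K+A)<0$, because then $\Hom(\cE,\cE(K+A))=0$. Since five points of the plane lie on a conic, $-K-A$ is effective and nonzero for every fiber class $A$ when $m\leq6$, and for every line class $A$ when $m\leq5$. Thus for $m\leq5$ the $\mu_H$-semistable sheaves of character $\bv$, if there are any, are open and dense in $\cP(\bv)$, and Theorem \ref{main} describes the general one. For cubic surfaces we obtain the following.

\begin{corollary}
Let $H$ be an ample divisor on $X_6$, and suppose there is a $\mu_H$-semistable sheaf of character $\bv$.
\begin{enumerate}
\item[(1)] If $H=-K$, then every $\mu_H$-stable sheaf of character $\bv$ lies in $\cP(\bv)$. If such sheaves exist and $\nu(\bv).L\geq-2$, then Theorem \ref{main} describes the general one.
\item[(2)] If $c_1(\bv)$ is nef and $\chi(\bv)\leq0$, then the general $\mu_H$-semistable sheaf of character $\bv$ is non-special.
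\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\cE$ be $\mu_H$-stable and let $A$ be a line class. Since $K.(K+A)=0$, the slope stable sheaves $\cE$ and $\cE(K+A)$ have the same slope. A nonzero map between them would be an isomorphism in codimension $1$, but their first Chern classes differ.

(2) Take the basis and the bundle $\cV$ of Proposition \ref{vanishing}. Then $\chi(\cV)\geq0\geq\chi(\bv)$, so Lemma \ref{modification} gives a non-special sheaf of character $\bv$ which is balanced on $L$. It lies in $\cP_L(\bv)\subset\cP_{L-E_1}(\bv)$. The latter stack is irreducible and contains the $\mu_H$-semistable sheaves as a nonempty open substack.
\end{proof}

The case $\chi(\bv)=0$ of part (2) proves \cite[Conjecture 1.7]{CH18} for cubic surfaces.

\begin{thebibliography}{CTV93}

\bibitem[CTV93]{CTV}
M.~V. Catalisano, N.~V. Trung, and G.~Valla, \emph{A sharp bound for the regularity index of fat points in general position}, Proc. Amer. Math. Soc. \textbf{118} (1993), 717--724.

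\bibitem[CH18]{CH18}
I.~Coskun and J.~Huizenga, \emph{Weak Brill-Noether for rational surfaces}, Local and global methods in algebraic geometry, Contemp. Math. \textbf{712}, Amer. Math. Soc., 2018, 81--104. arXiv:1611.02674.

\bibitem[CH20]{CH20}
I.~Coskun and J.~Huizenga, \emph{Brill-Noether theorems and globally generated vector bundles on Hirzebruch surfaces}, Nagoya Math. J. \textbf{238} (2020), 1--36. arXiv:1705.08460.

\bibitem[Dol12]{Dolgachev}
I.~V. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[Fog68]{Fogarty}
J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem[GH98]{GH}
L.~G\"ottsche and A.~Hirschowitz, \emph{Weak Brill-Noether for vector bundles on the projective plane}, Algebraic geometry (Catania, 1993/Barcelona, 1994), Lecture Notes in Pure and Appl. Math. \textbf{200}, Dekker, 1998, 63--74.

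\bibitem[HL93]{HL}
A.~Hirschowitz and Y.~Laszlo, \emph{Fibr\'es g\'en\'eriques sur le plan projectif}, Math. Ann. \textbf{297} (1993), 85--102.

\bibitem[LZ24]{LZ}
D.~Levine and S.~Zhang, \emph{Brill-Noether and existence of semistable sheaves for del Pezzo surfaces}, Ann. Inst. Fourier \textbf{74} (2024), no.~3, 1189--1227. Statement numbers refer to arXiv:1910.14060.

\bibitem[Mad49]{Madow}
W.~G. Madow, \emph{On the theory of systematic sampling, II}, Ann. Math. Statist. \textbf{20} (1949), 333--354.

\bibitem[Man86]{Manin}
Yu.~I. Manin, \emph{Cubic forms: algebra, geometry, arithmetic}, second edition, North-Holland, 1986.

\bibitem[Seg61]{Segre}
B.~Segre, \emph{Alcune questioni su insiemi finiti di punti in geometria algebrica}, Univ. e Politec. Torino Rend. Sem. Mat. \textbf{20} (1960/61), 67--85.

\bibitem[Wal98]{Walter}
C.~Walter, \emph{Irreducibility of moduli spaces of vector bundles on birationally ruled surfaces}, Algebraic geometry (Catania, 1993/Barcelona, 1994), Lecture Notes in Pure and Appl. Math. \textbf{200}, Dekker, 1998, 201--211. arXiv:alg-geom/9311005.

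\bibitem[Zha22]{Zhao}
J.~Zhao, \emph{Moduli spaces of sheaves on general blow-ups of $\PP^2$}, arXiv:2208.03619.

\end{thebibliography}

\end{document}
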